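\documentclass[10pt,reqno]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\scriptE}{\mathcal{E}}
\newcommand{\scriptR}{\mathcal{R}}
\renewcommand{\hat}{\widehat}

\begin{document}

\title[A short proof of affine restriction]{A short proof of affine restriction to certain rotationally symmetric hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of Stovall's theorem that restriction estimates for elliptic hypersurfaces imply uniform, scaling critical restriction estimates, with affine surface measure, for the graphs of even radial polynomials with non-negative coefficients. The proof uses neither bilinear estimates nor Littlewood--Paley theory. We decompose according to the size of the curvature, bound each piece in two mixed norm spaces, and add the pieces pointwise by summing a geometric series.
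\end{abstract}

\maketitle

\section{Introduction} \label{S:intro}

Affine surface measure assigns little mass to the nearly flat parts of a hypersurface, and one therefore expects it to support Fourier restriction estimates whose constants do not see how the curvature degenerates. In \cite{Stovall}, Stovall confirmed this for a class of polynomial hypersurfaces of revolution, conditionally on restriction estimates for elliptic hypersurfaces. Most of that article is occupied by a bilinear estimate for two pieces of the hypersurface at different scales. Our purpose is to prove the same theorem by a short linear argument.

Let $B$ be the open unit ball in $\R^d$. A smooth function $\Phi:B \to \R$ is \emph{elliptic} with parameters $A,m,\epsilon_0$ if $\|\nabla \Phi\|_{C^m(B)} \leq A$ and, at each point of $B$, all eigenvalues of $D^2\Phi$ belong to $(\epsilon_0,\epsilon_0^{-1})$. A pair $(p,q)$ is \emph{restriction admissible} if
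\begin{equation} \label{E:admissible}
q = \tfrac{dp'}{d+2}, \qquad \tfrac{2(d+1)}{d+2} < q \leq \infty.
\end{equation}
As in \cite{Stovall}, $\scriptR(p \to q)$ stands for the assertion that, for some $m$ and all $A,\epsilon_0$, the inequality
\begin{equation} \label{E:elliptic}
\|\hat f(\Phi(\xi),\xi)\|_{L^q_\xi(B)} \leq C_{p,A,\epsilon_0} \|f\|_{L^p(\R^{1+d})}
\end{equation}
holds for all Schwartz $f$ and all $\Phi$ that are elliptic with parameters $A,m,\epsilon_0$. Enlarging $m$ only weakens this assertion, so we always take $m \geq d+2$.

Given an even polynomial $P$ on $\R$, we set
$$
G(\xi) := P(|\xi|), \qquad \Lambda_P(\xi) := |\det D^2 G(\xi)|^{\frac1{d+2}}.
$$
Thus $\Lambda_P(\xi)\,d\xi$ is affine surface measure on the graph of $G$. The result to be proved is \cite[Theorem~1.1]{Stovall}.

\begin{theorem}[Stovall] \label{T:main}
Let $(p_0,q_0)$ and $(p,q)$ be restriction admissible, with $p<p_0$, and suppose that $\scriptR(p_0 \to q_0)$ is true. If $P$ is an even polynomial of degree $N$, none of whose coefficients is negative, then
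\begin{equation} \label{E:restriction}
\|\hat f(P(|\xi|),\xi)\|_{L^q(\R^d;\, \Lambda_P\, d\xi)} \leq C\|f\|_{L^p(\R^{1+d})}, \qquad f \in L^p(\R^{1+d}),
\end{equation}
where $C$ is determined by $d$, $p$, $p_0$, $N$, and the constants in \eqref{E:elliptic}.
\end{theorem}

As usual, the left side is defined for Schwartz $f$ and then by density. For $d \geq 2$, the hypothesis is known when $p_0 < \frac{2(d+3)}{d+5}$ by \cite{Tao, TVV}, but our argument is indifferent to the range in which it holds. Apart from the hypothesis, the only inputs beyond Plancherel, H\"older, and Minkowski are the Riesz--Thorin theorem (for mixed norms) and the Hardy--Littlewood--Sobolev inequality on the line.

\subsection*{Sketch of proof}
We work with the extension operators
$$
\scriptE_\Phi f(t,x) := \int e^{i(t\Phi(\xi) + x\cdot\xi)} f(\xi)\, d\xi.
$$
From now on, $(p,q)$ and $(p_0,q_0)$ denote the pairs that were called $(q',p')$ and $(q_0',p_0')$ above. The ordering $p<p_0$ is preserved, and admissibility becomes
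\begin{equation} \label{E:ext admissible}
q = \tfrac{(d+2)p'}{d}, \qquad 1 \leq p<q.
\end{equation}
(On this line, $p<q$ is equivalent to $q>\frac{2(d+1)}d$.) By duality, the hypothesis, now written $\scriptR^*(p_0 \to q_0)$, says that $\scriptE_\Phi: L^{p_0}(B) \to L^{q_0}(\R^{1+d})$ is bounded, uniformly over elliptic $\Phi$ with given parameters. The desired conclusion is
\begin{equation} \label{E:extension}
\|\scriptE_G(\Lambda_P^{1/p'} f)\|_{L^q_{t,x}} \lesssim \|f\|_{L^p_\xi}.
\end{equation}

The region on which $D^2G$ has size $2^k$ rescales to a bounded number of elliptic pieces. Its contribution $u_k$ to \eqref{E:extension} is therefore bounded in $L^q_{t,x}$, but with no decay in $k$, and the problem is to sum. The factor $2^k$ enters the rescaling only through the time variable. So if $L^q_{t,x}$ is replaced by a nearby space $L^r_tL^s_x$ with the same parabolic scaling, the bound for $u_k$ is multiplied by $2^{k(1/q-1/r)}$. Taking $r$ on either side of $q$ gives two bounds with opposite exponential factors. Together they force $|u_k(t,x)|$ to decay geometrically away from one value of $k$, depending on $(t,x)$, and the sum can be performed pointwise.

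\subsection*{Prior results}
Uniform restriction estimates with affine measure go back to Sj\"olin's work on plane curves \cite{Sjolin}. For $L^2$ estimates on hypersurfaces, see \cite{CKZ1, CKZ2, Li, Oberlin}. The proof of Theorem~\ref{T:main} in \cite{Stovall} splits $P$ into monomial-like ranges and then into dyadic annuli. It obtains decay for the product of two annular pieces by adapting the wave packet and induction on scales method of \cite{Tao, Wolff}, and it concludes with the Littlewood--Paley square function.

The idea of telling dyadic scales apart by means of two different Strichartz estimates is not ours. It is a familiar step in refined Strichartz inequalities; see \cite{KSV} and, for the graph of $|\xi|^\alpha$, \cite[Section~2]{DiYan}. The work closest to ours is that of Bruce--Oliveira e Silva--Stovall \cite[Section~8]{BOS} on the hyperboloid (see also \cite{Bruce}) and of Negro--Oliveira e Silva--Stovall--Tautges \cite[Section~3]{NOST} on the cone. There, Strichartz estimates give a bilinear estimate between annuli, which is interpolated with a conditional restriction estimate. Inserting that argument into \cite[Section~3]{Stovall} would already remove the wave packets from the proof of Theorem~\ref{T:main}, and we regard this as known to experts. The proof below also dispenses with the bilinear estimate, the square function, the accompanying reduction to $q \leq 4$, and the splitting into monomial-like ranges.

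The pointwise inequality \eqref{E:pointwise} that takes over the summation is also old. It is Hedberg's device \cite{Hedberg}, in the form used by Oru for Gagliardo--Nirenberg inequalities (see \cite{BM}), and it is akin to Bourgain's summation trick \cite{Bourgain}. Our contribution is to apply it to linear mixed norm estimates on the level sets of the curvature.

\subsection*{Notation}
We abbreviate $\|u\|_{r,s} := \|u\|_{L^r_tL^s_x(\R^{1+d})}$. Implicit constants may depend on $d$, $p$, $p_0$, and the constants in \eqref{E:elliptic}. In statements about an elliptic phase they may also depend on its parameters, and in statements about $P$, on $N$.

\section{Mixed norm estimates: Statement of result} \label{S:statement}

The only information we need about elliptic phases is that an estimate strictly inside the assumed range survives a small perturbation of $L^q_{t,x}$, in either direction.

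\begin{proposition} \label{P:mixed}
Assume $\scriptR^*(p_0 \to q_0)$, and let $(p,q)$ be admissible with $1<p<p_0$. There is $\delta = \delta(d,p,p_0)>0$ such that the exponents given by
\begin{equation} \label{E:rs}
\frac1{r_\pm} = \frac1q \pm \delta, \qquad \frac1{s_\pm} = \frac1q \mp \frac{2\delta}d
\end{equation}
lie in $(p,\infty)$, and such that
\begin{equation} \label{E:mixed}
\|\scriptE_\Phi f\|_{r_\pm,s_\pm} \lesssim \|f\|_p
\end{equation}
whenever $\Phi$ is elliptic and $f$ is supported in $\frac12 B$.
\end{proposition}

This follows by interpolating the hypothesis with the classical Strichartz estimates, as we check in Section~\ref{S:mixed}. Note that \eqref{E:ext admissible} and \eqref{E:rs} give
\begin{equation} \label{E:scaling}
\frac2{r_\pm} + \frac d{s_\pm} = \frac d{p'}, \qquad \frac1{r_+}+\frac1{r_-} = \frac1{s_+}+\frac1{s_-} = \frac2q.
\end{equation}

\section{Proof of the main result} \label{S:main}

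The case $p=1$ of \eqref{E:extension} is trivial, so let $1<p<p_0$ and take $\delta,r_\pm,s_\pm$ from Proposition~\ref{P:mixed}. By density, we may suppose that $f$ is bounded and supported in some ball $\{|\xi| \leq R\}$. The constant term of $P$ contributes only a unimodular factor, and $\Lambda_P = 0$ if $P$ is constant. We may therefore write $P(\rho) = \sum_{j=1}^{N/2} a_j \rho^{2j}$, with $a_j \geq 0$ not all zero.

\subsection{Decomposition by curvature}
Let $\kappa(\rho) := \sum_j a_j \rho^{2j-2}$. For $\xi \neq 0$, each eigenvalue of $D^2G(\xi)$ equals $P''(|\xi|)$ or $P'(|\xi|)/|\xi|$. Comparing coefficients, we find that
\begin{equation} \label{E:Hessian}
2\kappa(|\xi|) I \leq D^2G(\xi) \leq N^2 \kappa(|\xi|) I.
\end{equation}
We partition $\{0<|\xi| \leq R\}$ into the sets
$$
A_k := \{\xi : 0<|\xi| \leq R, \ 2^{k-1} < \kappa(|\xi|) \leq 2^k\}, \qquad k \in \Z.
$$
By \eqref{E:Hessian} and \eqref{E:ext admissible},
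\begin{equation} \label{E:weight}
\Lambda_P^{1/p'} \lesssim 2^{\frac{kd}{(d+2)p'}} = 2^{k/q} \quad \text{on } A_k.
\end{equation}

\subsection{Rescaling}

\begin{lemma} \label{L:piece}
If $g$ is supported in $A_k$, then $\|\scriptE_G\, g\|_{r_\pm,s_\pm} \lesssim 2^{-k/r_\pm}\|g\|_p$.
\end{lemma}

\begin{proof}
We may assume that $A_k \neq \emptyset$. Let $\rho_k := \sup_{\xi \in A_k}|\xi|$, and put
$$
G_k(\xi) := 2^{-k}\rho_k^{-2}G(\rho_k\xi) = \sum_j \bigl(2^{-k}a_j\rho_k^{2j-2}\bigr)|\xi|^{2j}.
$$
The coefficients on the right are non-negative, and their sum is $2^{-k}\kappa(\rho_k) \leq 1$. Hence all derivatives of $G_k$ are $O(1)$ on $2B$. By \eqref{E:Hessian}, $D^2G_k \geq I$ on the set $U := \rho_k^{-1}A_k \subseteq \overline B$. Consequently, there is $c = c(d,N) \in (0,1)$ such that $D^2G_k \geq \frac12 I$ within distance $c$ of $U$. For each $\xi_0 \in U$, the phase
$$
\Phi(\eta) := c^{-2}G_k(\xi_0+c\eta), \qquad \eta \in B,
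$$
is thus elliptic, with parameters depending only on $d$, $N$, and $m$.

The set $U$ is covered by $O(1)$ balls $B(\xi_0,\frac c2)$ with $\xi_0 \in U$. By the triangle inequality, we may assume that $g$ is supported in the $\rho_k$-dilate of one of them. Set $\lambda := c\rho_k$ and $\tilde g(\eta) := g(\rho_k\xi_0+\lambda\eta)$. Then $\tilde g$ is supported in $\frac12B$, and $G(\rho_k\xi_0+\lambda\eta) = 2^k\lambda^2\Phi(\eta)$, so
$$
|\scriptE_G\, g(t,x)| = \lambda^d\, |\scriptE_\Phi \tilde g(2^k\lambda^2 t,\lambda x)|.
$$
Since $\|\tilde g\|_p = \lambda^{-d/p}\|g\|_p$, Proposition~\ref{P:mixed} yields
$$
\|\scriptE_G\, g\|_{r_\pm,s_\pm} \lesssim 2^{-\frac k{r_\pm}}\, \lambda^{\frac d{p'}-\frac2{r_\pm}-\frac d{s_\pm}}\, \|g\|_p.
$$
The exponent of $\lambda$ is zero by \eqref{E:scaling}.
\end{proof}

\subsection{Summation}
Let $u_k := \scriptE_G(\Lambda_P^{1/p'}\chi_{A_k}f)$, so that $\scriptE_G(\Lambda_P^{1/p'}f) = \sum_k u_k$ pointwise. Lemma~\ref{L:piece}, \eqref{E:weight}, and \eqref{E:rs} give
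\begin{equation} \label{E:two bounds}
\|2^{\pm\delta k}u_k\|_{r_\pm,s_\pm} \lesssim \|\chi_{A_k}f\|_p.
\end{equation}
Define two functions on $\R^{1+d}$ by
$$
M_\pm := \Bigl(\sum_k |2^{\pm\delta k}u_k|^p\Bigr)^{1/p}.
$$
Because $r_\pm,s_\pm > p$, we may use the triangle inequality in $L_t^{r_\pm/p}L_x^{s_\pm/p}$ to obtain
\begin{equation} \label{E:M}
\|M_\pm\|_{r_\pm,s_\pm}^p \leq \sum_k \|2^{\pm\delta k}u_k\|_{r_\pm,s_\pm}^p \lesssim \sum_k\|\chi_{A_k}f\|_p^p = \|f\|_p^p.
\end{equation}
In particular, $M_\pm<\infty$ almost everywhere. At a point where $M_+$ or $M_-$ vanishes, so do all the $u_k$. At almost every other point, we may define $k_0 \in \R$ by $2^{2\delta k_0} = M_+/M_-$, and then
$$
|u_k| \leq \min\{2^{-\delta k}M_+,\ 2^{\delta k}M_-\} = 2^{-\delta|k-k_0|}(M_+M_-)^{1/2}.
$$
Summing in $k$, we have, almost everywhere,
\begin{equation} \label{E:pointwise}
\sum_k |u_k| \lesssim (M_+M_-)^{1/2}.
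\end{equation}
Finally, by H\"older's inequality in $x$ and then in $t$ (see \eqref{E:scaling}), followed by \eqref{E:M},
$$
\Bigl\|\sum_k |u_k|\Bigr\|_{L^q_{t,x}}^2 \lesssim \|M_+M_-\|_{L^{q/2}_{t,x}} \leq \|M_+\|_{r_+,s_+}\|M_-\|_{r_-,s_-} \lesssim \|f\|_p^2.
$$
This gives \eqref{E:extension}. Theorem~\ref{T:main} will thus be proved once we have verified Proposition~\ref{P:mixed}. \qed

\section{Proof of the mixed norm estimates} \label{S:mixed}

Throughout this section, $\Phi$ is elliptic and $f$ is supported in $\frac12B$. We need one Strichartz estimate whose time exponent is smaller than its space exponent. The estimate and its proof are standard (see, e.g., \cite{KT}); we include the proof to make the uniformity in $\Phi$ evident.

\begin{lemma} \label{L:Strichartz}
If $r_1 := \frac{2(d+1)}d$ and $s_1 := \frac{2(d+1)}{d-1} \in (r_1,\infty]$, then $\|\scriptE_\Phi f\|_{r_1,s_1} \lesssim \|f\|_2$.
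\end{lemma}

\begin{proof}
Fix a real $\chi \in C_c^\infty(B)$ equal to $1$ on $\frac12B$, and let $K_t(x) := \scriptE_\Phi(\chi^2)(t,x)$. Writing $\psi_h(\xi) := |h|^{-1}(\Phi(\xi+h)-\Phi(\xi))$, we have
$$
|K_t(x)|^2 \leq \int \Bigl|\int e^{it|h|\psi_h(\xi)}\chi^2(\xi+h)\chi^2(\xi)\,d\xi\Bigr|\,dh.
$$
If $\xi,\xi+h \in B$, ellipticity on the segment joining them shows that $\nabla\psi_h(\xi)\cdot\frac h{|h|} \geq \epsilon_0$, and that the derivatives of $\psi_h$ of order at most $d+2$ are $O(1)$. After $d+1$ integrations by parts, the inner integral is seen to be $O((1+|t||h|)^{-d-1})$. Hence $\|K_t\|_\infty \lesssim |t|^{-d/2}$.

By Plancherel, convolution with $K_t$ is bounded on $L^2$, uniformly in $t$. By Riesz--Thorin, it therefore maps $L^{s_1'}$ to $L^{s_1}$ with norm $\lesssim |t|^{-d(\frac12-\frac1{s_1})} = |t|^{-2/r_1}$. Let $Tg := \scriptE_\Phi(\chi g)$, so that $TT^*F(t) = \int K_{t-t'}*F(t')\,dt'$. Since $2<r_1<\infty$, the Hardy--Littlewood--Sobolev inequality says that convolution with $|t|^{-2/r_1}$ maps $L^{r_1'}(\R)$ to $L^{r_1}(\R)$. Thus $\|TT^*F\|_{r_1,s_1} \lesssim \|F\|_{r_1',s_1'}$, which implies that $T:L^2 \to L^{r_1}_tL^{s_1}_x$ is bounded. As $Tf = \scriptE_\Phi f$, the lemma follows.
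\end{proof}

The Riesz--Thorin theorem for mixed norms \cite{BP} is the following statement. Suppose that a linear operator maps $L^{\tilde p}$ to $L^r_tL^s_x$, with norm at most $C$, for each of two triples $(\tilde p,r,s) \in [1,\infty]^3$. Then it does so whenever $(\frac1{\tilde p},\frac1r,\frac1s)$ lies on the segment joining the two corresponding triples of reciprocals.

\begin{proof}[Proof of Proposition~\ref{P:mixed}]
Consider the inequality
\begin{equation} \label{E:family}
\|\scriptE_\Phi f\|_{r,s} \lesssim \|f\|_{\tilde p}, \qquad \text{where} \quad \frac d{\tilde p'} = \frac2r+\frac ds.
\end{equation}
It holds when $(\frac1r,\frac1s)$ is any of the four points
$$
(0,0), \qquad (\tfrac1{q_0},\tfrac1{q_0}), \qquad (0,\tfrac12), \qquad (\tfrac1{r_1},\tfrac1{s_1}).
$$
These cases are, in order, the trivial $L^1 \to L^\infty$ bound, the hypothesis $\scriptR^*(p_0 \to q_0)$, Plancherel's theorem, and Lemma~\ref{L:Strichartz}. Since $\frac1{\tilde p}$ is an affine function of $(\frac1r,\frac1s)$, interpolation gives \eqref{E:family} on the convex hull of the four points.

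The point $(\frac1q,\frac1q)$ lies strictly between the first two points, because $1<p<p_0$. The last two points lie on opposite sides of the diagonal. The convex hull therefore contains a neighborhood of $(\frac1q,\frac1q)$, and so it contains both points $(\frac1{r_\pm},\frac1{s_\pm})$ if $\delta$ is small. At these points $\tilde p = p$, by \eqref{E:scaling}, which proves \eqref{E:mixed}. Since $p<q<\infty$, we also have $p<r_\pm,s_\pm<\infty$ for small $\delta$.
\end{proof}

\section{Extensions and remarks}

The signs of the coefficients were used only to control the ratio of the eigenvalues of $D^2G$ and the size of $G_k$. A bound on the ratio alone is enough.

\begin{proposition} \label{P:general}
Let $K \geq 1$, and let $P$ be an even polynomial of degree $N$ with
$$
0< K^{-1}P'(\rho) \leq \rho P''(\rho) \leq KP'(\rho), \qquad \rho>0.
$$
Then the conclusion of Theorem~\ref{T:main} holds for $P$, under the same assumptions on the exponents and the same hypothesis $\scriptR(p_0 \to q_0)$, with $C$ depending also on $K$.
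\end{proposition}

\begin{proof}
Normalize $P(0)=0$ and repeat Section~\ref{S:main} with $\kappa(\rho) := P'(\rho)/\rho$. Now \eqref{E:Hessian} is replaced by $K^{-1}\kappa I \leq D^2G \leq K\kappa I$. This gives \eqref{E:weight}, as well as $D^2G_k \geq (2K)^{-1}I$ on $U$. Since $P'$ is positive and increasing, $0 \leq P \leq \rho_kP'(\rho_k) \leq 2^k\rho_k^2$ on $[0,\rho_k]$, so $|G_k| \leq 1$ on $B$. All norms on the polynomials of degree at most $N$ are equivalent, so the derivatives of $G_k$ are again $O(1)$ on $2B$. The rest of the argument is unchanged, with $c$ now depending on $K$.
\end{proof}

Any even polynomial with $P''>0$ on $(0,\infty)$ satisfies this condition for some $K$. Indeed, $\rho P''/P'$ is then continuous and positive, with finite positive limits at $0$ and $\infty$. For such polynomials, Proposition~\ref{P:general} quantifies the non-uniform estimate described in the last section of \cite{Stovall}.

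Although we had no need for it, the decay of interactions between different scales can be read off from \eqref{E:two bounds}. By H\"older's inequality,
$$
\|u_ku_l\|_{L^{q/2}_{t,x}} \lesssim 2^{-\delta|k-l|}\|\chi_{A_k}f\|_p\|\chi_{A_l}f\|_p.
$$
We do not, however, recover the unconditional bilinear theorem \cite[Theorem~2.1]{Stovall}, which goes below the Stein--Tomas exponent for $L^2$ data and is of independent interest. Finally, like the original proof, ours says nothing about the endpoint $p=p_0$, where the interpolation in Section~\ref{S:mixed} leaves no room to perturb the exponents.

\end{document}
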